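\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Capacitated $k$-Center and $k$-Supplier:\\ Tight LP Rounding for Uniform Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-Center and $k$-Supplier problems when every center can serve at most $L$ clients and no two centers may share a location.

Our main result is a $5$-approximation algorithm for Capacitated $k$-Center with uniform hard capacities. It improves the factor of $6$ that Khuller and Sussmann obtained in 1996. It also determines the integrality gap of the standard LP relaxation on connected graphs. Since the work of Cygan, Hajiaghayi and Khuller, this gap has been known to be either $5$ or $6$.

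We also give a $7$-approximation algorithm for Capacitated $k$-Supplier with uniform hard capacities. Both factors are best possible relative to the LP, even for an algorithm that may open several centers at one location. Both continue to hold when the clients are partitioned into any number of groups and every center must respect a lower and an upper bound for each group.
\end{abstract}

\section{Introduction}

In the classical \emph{$k$-Center} problem we are given $n$ points in a metric space. We must choose $k$ of them as centers so that the largest distance from a point to its center is as small as possible. The approximability of this problem has been understood since the 1980s. Gonzalez~\cite{Gon85} and Hochbaum and Shmoys~\cite{HS85} gave $2$-approximations, and Hsu and Nemhauser~\cite{HN79} showed that any smaller factor is NP-hard. For the \emph{$k$-Supplier} problem, in which the centers come from a separate set of facilities, the tight factor is $3$~\cite{HS86}.

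Much less is known once a center can serve only $L$ points. Bar-Ilan, Kortsarz and Peleg~\cite{BKP93} introduced this version and gave a $10$-approximation. In 1996, Khuller and Sussmann~\cite{KS00} lowered the factor to $6$ for \emph{hard capacities}, where a point hosts at most one center, and to $5$ for \emph{soft capacities}, where it may host several. The factor of $6$ has remained the best known; see~\cite{Dab26} for a recent account.

A second line of work uses linear programming. Cygan, Hajiaghayi and Khuller~\cite{CHK12} showed that the natural relaxation has a constant integrality gap when it is applied separately to each connected component of the threshold graph. This gave the first constant factor for non-uniform hard capacities. An et al.~\cite{ABC15} reduced that factor to $9$ and obtained $11$ for the supplier version. For uniform hard capacities, the gap of the relaxation is at least $5$~\cite{CHK12} and at most $6$~\cite{CHK12,ABC15}, and its exact value was left open. In this paper we show that it is $5$.

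\begin{definition}[Uniform Capacitated $k$-Center]
The input is a finite metric space $(X,d)$ and positive integers $k$ and $L$. A feasible solution is a set $S\subseteq X$ and an assignment $\phi:X\to S$ that satisfy:
\begin{enumerate}
\item \textbf{Cardinality Constraint:} $|S|\le k$.
\item \textbf{Capacity Constraint:} $|\phi^{-1}(s)|\le L$ for all $s\in S$.
\end{enumerate}
The goal is to minimize the radius $\max_{u\in X}d(u,\phi(u))$. As usual, a center need not be assigned to itself. This is the hard-capacitated variant. In the soft-capacitated variant, $S$ may be a multiset.
\end{definition}

\begin{theorem}\label{thm:center}
Uniform Capacitated $k$-Center with hard capacities has a deterministic polynomial-time $5$-approximation algorithm.
\end{theorem}

The same approach works when the centers must be chosen from a given set.

\begin{definition}[Uniform Capacitated $k$-Supplier]
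The input is a metric on a set $U$ of clients and a set $F$ of facilities, and positive integers $k$ and $L$. We must choose a set $S\subseteq F$ with $|S|\le k$ and assign every client to a member of $S$, with at most $L$ clients per member. The goal is again to minimize the radius.
\end{definition}

To our knowledge, the best previous factor for this problem is $9$; see Ding et al.~\cite{DHHL17}.

\begin{theorem}\label{thm:supplier}
Uniform Capacitated $k$-Supplier with hard capacities has a deterministic polynomial-time $7$-approximation algorithm.
\end{theorem}

Neither factor can be improved by rounding the standard relaxation.

\begin{theorem}\label{thm:gap}
On connected graphs with uniform capacities, the integrality gap of the standard relaxation is exactly $5$ for $k$-Center and exactly $7$ for $k$-Supplier. The lower bounds hold even if the integral solution may use soft capacities.
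\end{theorem}

Our rounding reads only the opening variables of the LP. It therefore preserves other requirements on the clusters, provided that they are the same at every center.

\begin{corollary}[$\dagger$]\label{cor:groups}
Suppose that the clients are partitioned into groups $U_1,\dots,U_\omega$. Suppose also that every open center must serve between $\ell$ and $L$ clients in total and between $\ell_j$ and $L_j$ clients of $U_j$, for given integers $\ell,L,\ell_j,L_j$. Then Theorems~\ref{thm:center} and~\ref{thm:supplier} still hold for every feasible instance, even when $\omega$ is part of the input.
\end{corollary}

\paragraph*{Related Work}
Cygan and Kociumaka~\cite{CK14} gave a constant-factor approximation for capacitated $k$-Center with outliers. Ding et al.~\cite{DHHL17} studied simultaneous lower and upper bounds on cluster sizes. R\"osner and Schmidt~\cite{RS18} combined lower bounds with other constraints, including a lower bound for each group. Dabas, Khuller and Rivkin~\cite{DKR26} studied capacities together with group constraints for Vertex Cover. Their rounding scheme loosely resembles ours, as we explain below.

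\paragraph*{Organization of the paper}
Section~\ref{sec:ideas} describes the obstacles and how we overcome them. Section~\ref{sec:center} proves Theorem~\ref{thm:center}, Section~\ref{sec:supplier} proves Theorem~\ref{thm:supplier}, and Section~\ref{sec:gap} gives the gap instances. Statements marked ($\dagger$) are proved in the Appendix.

\subsection{Technical Challenges and Key Ideas}\label{sec:ideas}

We use the framework of earlier work. We guess the optimal radius and pass to the threshold graph~\cite{HS86}, solve an LP in each connected component~\cite{CHK12}, and move the fractional openings, which we call \emph{mass}, a bounded distance until they are integral~\cite{CHK12,ABC15}. Radius $5$ requires that no mass travels more than four hops. Passing remainders up a tree is also an old idea~\cite{KS00,ABC15}. So is grouping mass into unit bundles~\cite{ST93,CL12} and rounding such bundles by a bipartite matching~\cite{ST93}.

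Our way of forming the bundles loosely resembles the plan that Dabas et al.~\cite{DKR26} use for soft-capacitated Partition Vertex Cover. They give each piece of fractional coverage either to vertices that are already rounded or to a single unrounded owner. The owners then form independent blocks that interact through a few constraints, so only a few blocks stay fractional. These are rounded up against a budget that was set aside. We form blocks locally, once at every vertex of the graph. Only one constraint, the total mass, couples our blocks. Combining them therefore reduces to taking an integer part and a fractional part. The difficulty is that we round up as many as $n$ times, while the bound of $k$ centers leaves no slack at all.

\paragraph*{Paying for the fractional part}
The closed neighborhood of every vertex $g$ carries at least one unit of mass. We complete the fractional bundle at $g$ by borrowing from that neighborhood. The algorithms of~\cite{KS00,ABC15} reserve disjoint neighborhoods, which forces tree edges of length three. We use a spanning tree of the graph itself and let the neighborhoods overlap. If a later vertex finds that part of its neighborhood has been borrowed, it takes that part back and hands the borrower its own remainder in exchange. The remainder is two hops from the later vertex, and the borrower is at most two hops further.

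\paragraph*{Hard capacities for $k$-Center}
A bundle that has borrowed may end up with mass four hops away in many directions, so its center has to be $g$ itself. The mass that sits on $g$ may then need another location, and such displacements could accumulate along the tree. We prevent this by the order in which mass is consumed. A vertex borrows only after it has used all the mass of its children, and then its children have room for one more center. We also let every block complete a bundle on its own whenever it can. Together these rules give a fractional matching of bundles to distinct locations, with no loss in distance.

\paragraph*{Hard capacities for $k$-Supplier}
Here $g$ is a client and cannot host a center. The borrowing bundle is placed at a child of $g$ whose mass it has used up entirely, so nothing is displaced. The algorithm is simpler, and mass travels at most six hops.

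\section{Hard Capacitated Uniform \texorpdfstring{$k$}{k}-Center}\label{sec:center}

For $\tau\ge0$, the \emph{threshold graph} $G_\tau$ joins two distinct points of $X$ if their distance is at most $\tau$. Let $G=(V,E)$ be a connected component of $G_\tau$. From now on, distances are hop distances in $G$. We write $N[v]$ for the closed neighborhood of $v$, and $y(A)=\sum_{v\in A}y_v$ for a vector $y$ and a set $A$. The standard relaxation for opening $\kappa$ centers in $G$ is
\begin{align*}
\sum_{w\in V}y_w&=\kappa \tag{LP-CC}\label{lp}\\
\sum_{w\in N[u]}x_{u,w}&=1 &&\forall u\in V\\
\sum_{u\in N[w]}x_{u,w}&\le L\,y_w &&\forall w\in V\\
0\le x_{u,w}\le y_w&\le1 &&\forall u\in V,\ w\in N[u].
\end{align*}
Every feasible solution has $y(N[u])\ge1$ for all $u\in V$.

A \emph{bundle} is a nonnegative vvector of total mass $1$. A \emph{distance-$\Delta$ transfer} of $y$ onto a set $S$ consists of one bundle $\beta^s$ for each $s\in S$, such that $\sum_{s\in S}\beta^s=y$ and the support of $\beta^s$ lies within distance $\Delta$ of $s$. This is the notion of An et al.~\cite{ABC15}, specialized to uniform capacities and written as a flow. Note that $|S|=y(V)$. A standard flow argument turns a transfer into an assignment.

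\begin{lemma}[$\dagger$]\label{lem:flow}
Let $\langle x,y\rangle$ be feasible for \ref{lp}, and suppose that $y$ has a distance-$\Delta$ transfer onto $S$. Given $S$, we can in polynomial time assign every vertex to a member of $S$ within distance $\Delta+1$, with at most $L$ vertices per member.
\end{lemma}

Theorem~\ref{thm:center} thus rests on the following lemma, which we prove in the next two subsections.

\begin{lemma}\label{lem:main}
Let $G=(V,E)$ be a connected graph. Let $y\in[0,1]^V$ be a rational vector such that $\kappa=y(V)$ is an integer and $y(N[v])\ge1$ for all $v\in V$. Then a distance-$4$ transfer of $y$ onto some set $S\subseteq V$ can be computed in polynomial time.
\end{lemma}

\subsection{The Rounding Scheme}\label{sec:scheme}

Fix a linear order $\prec$ on $V$ in which every vertex except the last has a later neighbor. The reverse of a breadth-first order has this property. Call the last vertex $\rho$. For $v\ne\rho$, let the \emph{parent} $p(v)$ be the \emph{last} vertex of $N[v]$. Then $v\prec p(v)$, so the parents define a spanning tree rooted at $\rho$. We write $C(g)$ for the set of children of $g$, and $D(g)=\bigcup_{b\in C(g)}C(b)$ for the set of its grandchildren.

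\begin{observation}\label{obs:order}
For every $g$, the set $N[g]$ is disjoint from $D(g)$. For every $h\succ g$, the set $N[h]$ is disjoint from $C(g)\cup D(g)$.
\end{observation}
\begin{proof}
The last vertex of $N[w]$ equals $g$ if $w\in C(g)$, and it precedes $g$ if $w\in D(g)$.
\end{proof}

The scheme maintains a collection of bundles, which is empty at first. The \emph{free mass} is the vector $z=y-\sum_\beta\beta$, and it is always nonnegative. Every bundle has a vertex as its \emph{base}, and it has one of three types: \emph{local}, \emph{joint} or \emph{anchored}.

There is one \emph{round} for each vertex $g$, in the order $\prec$. The purpose of round $g$ is to put all the free mass on $D(g)$ into bundles. Each child $b$ of $g$ forms a block and owns the mass on $C(b)$.

\begin{enumerate}
\item \textbf{Exchange.} While there are a vertex $w\in D(g)$ with $z_w>0$, a vertex $u\in N[g]$, and a bundle $\beta$ with $\beta_u>0$, let $\theta=\min\{z_w,\beta_u\}$. Increase $\beta_w$ by $\theta$ and decrease $\beta_u$ by $\theta$.

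\item \textbf{Round each block.} For each $b\in C(g)$, repeat the following while $z(C(b))>0$ and $z(C(b))+z_b\ge1$. Create a \emph{local} bundle with base $b$ that takes $\min\{1,z(C(b))\}$ from the free mass on $C(b)$ and takes the rest from the free mass on $b$. Call this bundle \emph{mixed} if it takes a positive amount from $b$.

At the end of this step, define
\[
t_b=z(C(b)),\qquad B_g=\{b\in C(g):t_b>0\},\qquad Y_g=\sum_{b\in C(g)}t_b=z(D(g)).
\]

\item \textbf{Combine the blocks.} Create $\lfloor Y_g\rfloor$ \emph{joint} bundles with base $g$ from the free mass on $D(g)$. A \emph{remainder} of mass $r=Y_g-\lfloor Y_g\rfloor$ stays free on $D(g)$.

\item \textbf{Absorb the remainder.} If $r>0$, use the first of the following cases that applies.
\begin{enumerate}
\item If $r+z(C(g))\ge1$, create a \emph{joint} bundle with base $g$ from the remainder and $1-r$ of the free mass on $C(g)$.
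\item If $r+z(N[g])\ge1$, create an \emph{anchored} bundle with base $g$. It takes the remainder and \emph{all} the free mass on $C(g)$, and it is completed with free mass on $N[g]\setminus C(g)$. We call $g$ an \emph{anchor}.
\item Otherwise, remove a total of $r$ of the mass on $C(g)$ from the mixed bundles created in this round, and refill these bundles with the remainder. Relabel all mixed bundles of this round as \emph{joint} bundles with base $g$.
\end{enumerate}
\end{enumerate}

After round $\rho$, a \emph{closing step} divides the remaining free mass into local bundles with base $\rho$. All choices that are not specified above are arbitrary.

\begin{observation}\label{obs:blocks}
The following hold in round $g$.
\begin{enumerate}
\item If $Y_g>0$, then $z_u=y_u$ for all $u\in N[g]$ at the end of Step~1.
\item Each $b\in C(g)$ has at most one mixed bundle, and if it has one then $t_b=0$.
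\item If $t_b>0$, then $t_b+y_b<1$.
\end{enumerate}
\end{observation}
\begin{proof}
If free mass is left on $D(g)$, then Step~1 stopped because no bundle has mass on $N[g]$. This gives (1). A mixed bundle takes all the free mass that is left on $C(b)$, which gives (2). If $t_b>0$, then (1) and (2) show that $z_b=y_b$ at the end of Step~2. The stopping condition of that step now gives (3).
\end{proof}

In round $h$, mass leaves a bundle only at vertices of $N[h]$. Observation~\ref{obs:order} therefore implies the following.

\begin{observation}\label{obs:mono}
After round $g$, no mass on $C(g)\cup D(g)$ ever leaves a bundle. In particular, the free mass at these vertices never increases.
\end{observation}

\begin{lemma}\label{lem:bundles}
The scheme is well defined and ends with $\kappa$ bundles whose sum is $y$. Their supports are as follows.
\begin{enumerate}
\item A local bundle with base $a$ is supported on $\{a\}\cup C(a)$.
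\item A joint bundle with base $a$ is supported on $C(a)\cup D(a)$.
\item An anchored bundle is supported within distance $4$ of its base.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the steps of a round, only Step~4(c) is not clearly possible. When it is reached we have $Y_g>0$, so all the mass on $N[g]$ was free after Step~1. Since then, only the mixed bundles have taken mass from $N[g]$, and they took it from $C(g)$. As case (b) does not apply, the amount they hold there is
\[
y(N[g])-z(N[g])\ \ge\ 1-z(N[g])\ >\ r .
\]
So Step~4(c) can be carried out.

At the end of round $g$ there is no free mass on $D(g)$, and by Observation~\ref{obs:mono} none appears later. After round $\rho$, the free mass therefore lies on $\{\rho\}\cup C(\rho)$. Its total is $\kappa$ minus the number of bundles, which is an integer. So the closing step is possible, and it leaves $\kappa$ bundles with sum $y$.

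We claim that the following holds at the start of every round $g$:
\begin{quote}
$(\ast)$\ \ If $h\succeq g$ and $u\in N[h]$, then every bundle with positive mass at $u$ is anchored and has its base in $N[u]$.
\end{quote}
This is trivial for the first round. Round $g$ adds mass to bundles only at vertices of $C(g)\cup D(g)$, except that the anchored bundle of Step~4(b) also takes mass from $N[g]$. By Observation~\ref{obs:order}, the vertices of $C(g)\cup D(g)$ do not lie in $N[h]$ for any $h\succ g$. If $u\in N[g]$, then the base $g$ of the new anchored bundle lies in $N[u]$. Hence $(\ast)$ holds at the start of the next round.

By $(\ast)$, Step~1 modifies only anchored bundles. Local and joint bundles are thus never changed after the round that creates them, and (1) and (2) hold by construction.

An anchored bundle is supported within distance $2$ of its base $a$ when it is created. Suppose that it later receives mass at $w\in D(g)$ in Step~1 of round $g$, in exchange for mass at $u\in N[g]$. By $(\ast)$ we have $a\in N[u]$. The distance from $w$ to $a$, by way of $g$ and $u$, is at most $2+1+1=4$. This proves (3).
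\end{proof}

\subsection{The Placement LP}\label{sec:place}

Opening a center at the base of every bundle would solve the soft-capacitated problem. For hard capacities, the bundles need distinct locations. Call a vertex \emph{allowed} for an anchored bundle if it is the base. Call it \emph{allowed} for a local or joint bundle if it is within distance $2$ of the base. By Lemma~\ref{lem:bundles}, the support of any bundle lies within distance $4$ of each of its allowed vertices. With a variable $\mu_{\beta,v}$ for every bundle $\beta$ and every vertex $v$ allowed for it, consider
\begin{align*}
\sum_{v}\mu_{\beta,v}&=1 &&\forall\beta \tag{LP-PLACE}\label{lp:place}\\
\sum_{\beta}\mu_{\beta,v}&\le1 &&\forall v\\
\mu&\ge0 .
\end{align*}
This is a bipartite matching LP, so it has an integral solution whenever it is feasible.

To construct a fractional solution, we first ignore the anchored bundles. All types and bases below are the final ones. A local or joint bundle $\beta$ with base $a$ \emph{charges} each amount $\beta_w$
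\begin{itemize}
\item to $w$ itself, if $w\in\{a\}\cup C(a)$, and
\item to the owner $p(w)$, if $w\in D(a)$.
\end{itemize}
Each such bundle charges a total of $1$, and it charges only vertices within distance $1$ of its base. The total charge on a vertex $v$ is
\[
\lambda_v=o_v+s_v .
\]
Here $o_v\le y_v$ is the mass at $v$ in local and joint bundles with base $v$ or $p(v)$. The term $s_v$ is the mass on $C(v)$ in joint bundles with base $p(v)$. For $v=\rho$, the terms that involve $p(v)$ are absent.

\begin{lemma}\label{lem:load}
For every vertex $v$, we have $\lambda_v\le1$.
\end{lemma}
\begin{proof}
If $s_v=0$, then $\lambda_v\le y_v\le1$. So assume that $s_v>0$, and consider the round of $g=p(v)$.

Suppose first that $t_v>0$. Then $v$ has no mixed bundle, so all the mass counted by $s_v$ was still free after Step~2. Hence $s_v\le t_v$, and Observation~\ref{obs:blocks} gives $\lambda_v\le y_v+t_v<1$.

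Now suppose that $t_v=0$. Then mass on $C(v)$ can lie in a joint bundle with base $g$ in only one way: $v$ has a mixed bundle $\beta$, and Step~4(c) relabeled it. We show that $\beta$ is the only bundle that charges $v$, which gives $\lambda_v\le1$.

Before Step~4(c) we had $r+z(N[g])<1$, and that step increases $z(N[g])$ by exactly $r$. Also, $z_g=y_g$ from the end of Step~1 to the end of the round. So at the end of round $g$,
\[
z(C(g))+y_g\ \le\ z(N[g])\ <\ 1 .
\]
By Observation~\ref{obs:mono}, the free mass on $\{g\}\cup C(g)$ stays below $1$ from then on. Local bundles with base $g$ can be created only after round $g$, so none is ever created.

The joint bundles with base $g$ are those of Step~3, which have no mass on $\{v\}\cup C(v)$, and the relabeled mixed bundles. The mixed bundle of another child has no mass on $\{v\}\cup C(v)$ either, because the remainder contains none. Finally, $\beta$ is the only local bundle that was created with base $v$ and has mass at $v$, and a joint bundle with base $v$ has no mass at $v$. So only $\beta$ charges $v$.
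\end{proof}

An anchor must be kept for its anchored bundle, so its charge has to go elsewhere. The next lemma shows that its children have enough room.

\begin{lemma}\label{lem:room}
If $g$ is an anchor, then no vertex of $B_g$ is an anchor, and $\sum_{b\in B_g}(1-\lambda_b)\ge1$.
\end{lemma}
\begin{proof}
Let $b\in B_g$. If $b$ were an anchor, then no mass on $C(b)$ would be free at the end of round $b$. By Observation~\ref{obs:mono}, none would be free in round $g$, which contradicts $t_b>0$.

By Observation~\ref{obs:blocks}, all the mass at $b$ is free after Step~1 of round $g$, and Step~2 does not touch it. Neither does Step~3. Step~4(b) puts all of it into the anchored bundle, where it stays by Observation~\ref{obs:mono}. Hence $o_b=0$.

The only joint bundles with base $g$ are those of Step~3, so $\sum_{b\in B_g}s_b=\lfloor Y_g\rfloor$. The set $B_g$ is nonempty and every $t_b$ is less than $1$, so $Y_g<|B_g|$. Therefore
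\[
\sum_{b\in B_g}(1-\lambda_b)=|B_g|-\lfloor Y_g\rfloor\ge1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Start from the charges defined above. For each anchor $g$, move its whole charge to vertices of $B_g$, without letting the charge on any of them exceed $1$. This is possible by Lemmas~\ref{lem:load} and~\ref{lem:room}. The sets $B_g$ are pairwise disjoint, and for anchors $g$ they contain no anchor. So these moves do not interfere with one another, and no charge moves twice.

A charge starts within distance $1$ of the base of its bundle and moves at most one hop, so it ends on an allowed vertex. The anchors now carry no charge, and we let each anchored bundle charge $1$ to its base. Every anchor is the base of exactly one anchored bundle. The result is a feasible solution to \ref{lp:place}.

Hence a maximum bipartite matching assigns distinct allowed vertices to all the bundles. These vertices form the set $S$, and the bundles form a distance-$4$ transfer of $y$ onto $S$.

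It remains to bound the running time. There are at most $\kappa\le|V|$ bundles. Each iteration of Step~1 reduces to zero either $z_w$ for some $w\in D(g)$ or $\beta_u$ for some $u\in N[g]$. Since $D(g)$ and $N[g]$ are disjoint, none of these values increases during the step. So the step takes $O(|V|^2)$ iterations. The other steps clearly take polynomial time. If mass is taken greedily, one vertex at a time, then all amounts are integer multiples of $1/M$, where $M$ is a common denominator of $y$. All numbers therefore have polynomial length.
\end{proof}

\subsection{The Full Algorithm}\label{sec:full}

\begin{enumerate}
\item For each value $\tau\in\{d(u,v):u,v\in X\}$ and each component $G$ of $G_\tau$, find the least integer $\kappa_G$ for which \ref{lp} is feasible. Accept $\tau$ if every component has such an integer and $\sum_G\kappa_G\le k$.
\item For the smallest accepted $\tau$, do the following in each component $G$.
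\begin{enumerate}
\item Compute a solution $\langle x,y\rangle$ of \ref{lp} with $\kappa=\kappa_G$.
\item Choose $\kappa_G$ distinct centers by Lemma~\ref{lem:main}.
\item Assign the points to these centers by Lemma~\ref{lem:flow}.
\end{enumerate}
\end{enumerate}

The algorithm solves polynomially many LPs of polynomial size, so it runs in polynomial time. For $\tau=\OPT$, an optimal solution assigns every point within its own component and gives an integral solution of \ref{lp} there. Hence $\OPT$ is accepted, and the chosen value satisfies $\tau\le\OPT$. The algorithm opens at most $k$ distinct centers and respects their capacities. Every point is within five hops of its center, so the radius is at most $5\tau\le5\OPT$. This proves Theorem~\ref{thm:center}.

\section{Hard Capacitated Uniform \texorpdfstring{$k$}{k}-Supplier}\label{sec:supplier}

We may assume that $U$ and $F$ are disjoint, by making a copy of each common point. The threshold graph is now bipartite: it joins a client and a facility if their distance is at most $\tau$. Isolated facilities are discarded. We work in one component $G$, and we reuse the names $U$ and $F$ for its two sides.

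The relaxation is \ref{lp} with a variable $y_w$ and a capacity constraint for each facility, a variable $x_{u,w}$ for each edge, and an assignment constraint for each client. It implies $y(N(u))\ge1$ for every client $u$, where $N(u)$ is the set of neighbors of $u$.

\begin{lemma}\label{lem:sup}
Let $G$ be a connected bipartite graph with sides $U\ne\emptyset$ and $F$. Let $y\in[0,1]^F$ be a rational vector such that $y(F)$ is an integer and $y(N(u))\ge1$ for all $u\in U$. Then a distance-$6$ transfer of $y$ onto some set $S\subseteq F$ can be computed in polynomial time.
\end{lemma}

\subsection{Algorithm}

Order the vertices and define their parents as in Section~\ref{sec:scheme}, with a client as the root $\rho$. For a client $g$, the children $C(g)$ are facilities. In this section, $D(g)$ denotes the set of facilities that lie \emph{three} levels below $g$ in the tree. Every facility belongs to $C(\rho)$ or to exactly one set $D(g)$.

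There is one round for each client $g$, in the order $\prec$.
\begin{enumerate}
\item Perform the exchange step of Section~\ref{sec:scheme}, with $N(g)$ in place of $N[g]$.
\item While $z(D(g))\ge1$, create a joint bundle with base $g$ from the free mass on $D(g)$. Let $r<1$ be the mass of the remainder.
\item If $r>0$, use the first of the following cases that applies.
\begin{enumerate}
\item If $r+z(C(g))\ge1$, create a joint bundle with base $g$ from the remainder and $1-r$ of the free mass on $C(g)$.
\item Otherwise, create an anchored bundle with base $g$. It takes the remainder and all the free mass on $C(g)$, and it is completed with free mass on $N(g)\setminus C(g)$.
\end{enumerate}
\end{enumerate}
A closing step divides the remaining free mass into joint bundles with base $\rho$.

\subsection{Analysis}

Observations~\ref{obs:order} and~\ref{obs:mono} hold for clients $g$ and $h$, with open neighborhoods in place of closed ones. The reason is the same as before: the last neighbor of a facility $w$ equals $g$ if $w\in C(g)$, and it precedes $g$ if $w\in D(g)$.

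\begin{lemma}\label{lem:supbundles}
The algorithm is well defined and ends with bundles whose sum is $y$. A joint bundle is supported within distance $3$ of its base, and an anchored bundle within distance $5$ of its base.
\end{lemma}
\begin{proof}
If $r>0$, then the exchange step has freed all the mass on $N(g)$, and Step~2 does not use it. So $z(N(g))\ge1$, and Step~3(b) is possible. After round $g$, no mass on $D(g)$ is ever free. Before the closing step, the free mass therefore lies on $C(\rho)$, and its total is an integer. So the closing step is possible too.

Round $g$ adds mass to bundles only on $C(g)\cup D(g)$, except that the bundle anchored at $g$ also takes mass from $N(g)$. No later client is adjacent to a facility of $C(g)\cup D(g)$. By induction, at the start of round $h$, every bundle with mass at a facility $u\in N(h)$ is anchored at a neighbor of $u$.

It follows that joint bundles never change, and they are supported within distance $3$ of their bases. The same bound holds for an anchored bundle when it is created. Any mass that it receives in a later round $h$ lies within distance $3$ of $h$, and $h$ is within distance $2$ of its base.
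\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
If a bundle is anchored at $g$, then $D(g)$ is nonempty, so $C(g)$ is nonempty. Choose a facility $a_g\in C(g)$ and make it the only allowed location for this bundle. The facilities $a_g$ are distinct. For a joint bundle, allow every facility in its support. By Lemma~\ref{lem:supbundles}, each bundle is supported within distance $6$ of each of its allowed locations.

Set $\mu_{\beta,a_g}=1$ for the bundle $\beta$ anchored at $g$, and set $\mu_{\beta,w}=\beta_w$ for each joint bundle $\beta$. All the mass at $a_g$ was free after the exchange step of round $g$. It then went into the anchored bundle and stayed there. So no joint bundle has mass at $a_g$, and $\sum_\beta\mu_{\beta,a_g}=1$. Every other facility $w$ has $\sum_\beta\mu_{\beta,w}\le y_w\le1$.

Thus \ref{lp:place} is feasible, and a bipartite matching gives distinct allowed facilities for all the bundles. The running time is bounded as in the proof of Lemma~\ref{lem:main}.
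\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supplier}]
Run the algorithm of Section~\ref{sec:full} on the bipartite threshold graphs, with Lemma~\ref{lem:sup} in place of Lemma~\ref{lem:main}. Lemma~\ref{lem:flow} holds for the supplier relaxation with the same proof. It assigns every client within seven hops, so the radius is at most $7\OPT$.
\end{proof}

\section{Integrality Gaps}\label{sec:gap}

The integrality gap on connected graphs is the least $R$ with the following property: whenever \ref{lp} is feasible for a connected graph and an integer $\kappa$, there is an integral solution with at most $\kappa$ centers and hop radius at most $R$. Sections~\ref{sec:center} and~\ref{sec:supplier} show that $R\le5$ for $k$-Center and $R\le7$ for $k$-Supplier.

The lower bound of $5$ for hard-capacitated $k$-Center is due to Cygan et al.~\cite{CHK12}. We give instances for both problems that also rule out soft-capacitated solutions. Both have $L=60$ and $\kappa=34$. Each consists of six \emph{core} vertices $c_1,\dots,c_6$ and $15$ disjoint \emph{gadgets}, one for every pair $\{i,j\}$. Every gadget contains a set $P$ of $L$ clients and a disjoint set $Q$ of $L+1$ clients.

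\paragraph*{The $k$-Center instance}
The core is a clique. The gadget for $\{i,j\}$ consists of $P$, $Q$ and a path $g,b,f,h$. The vertex $g$ is adjacent to $c_i$ and $c_j$. The sets $P\cup\{f\}$ and $Q\cup\{h\}$ are cliques.

Set $y=1/2$ on the core. In each gadget, set $y_f=y_h=1$, and set $y_{f'}=y_{h'}=2/L$ for one vertex $f'\in P$ and one vertex $h'\in Q$. All other values are zero. The fractional assignment is as follows.
\begin{itemize}
\item Each core vertex is split equally between $c_1$ and $c_2$. The vertex $g$ is split equally between $c_i$ and $c_j$.
\item The vertex $b$ is assigned to $f$.
\item Each vertex of $P\cup\{f\}$ sends $2/(L+1)$ to $f'$ and the rest to $f$.
\item Each vertex of $Q\cup\{h\}$ sends $2/(L+2)$ to $h'$ and the rest to $h$.
\end{itemize}

\paragraph*{The $k$-Supplier instance}
The core vertices are facilities. The gadget for $\{i,j\}$ consists of $P$, $Q$, two facilities $f'$ and $h'$, and a path $g,a,b,f,e,h$. On this path, $g,b,e$ are clients and $a,f,h$ are facilities. The client $g$ is adjacent to $c_i$ and $c_j$. Every client of $P$ is adjacent to $f$ and $f'$, and every client of $Q$ is adjacent to $h$ and $h'$.

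Use the same values of $y$ as above, with $y_a=0$. The fractional assignment is as follows.
\begin{itemize}
\item The client $g$ is split equally between $c_i$ and $c_j$.
\item The clients $b$ and $e$ are assigned to $f$.
\item Each client of $P$ sends $2/L$ to $f'$ and the rest to $f$.
\item Each client of $Q$ sends $1/(L+1)$ to $h'$ and the rest to $h$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Both graphs are connected. In both, the total mass is $3+15(2+4/L)=34$, and $x_{u,w}\le y_w\le1$ holds throughout. The vertices $f$ and $h$ each receive $L$, the vertices $f'$ and $h'$ each receive at most $2$, and each core vertex receives at most $11/2\le L/2$. So \ref{lp} is feasible.

Suppose that there is a soft-capacitated solution with at most $34$ centers, of radius at most $4$ in the first instance or at most $6$ in the second. Consider the gadget for $\{i,j\}$. Every path that leaves it passes through $c_i$ or $c_j$. In the first instance, these two vertices are at distance $4$ from $P$ and $5$ from $Q$. In the second, they are at distance $5$ from $P$ and $7$ from $Q$, and every other facility outside the gadget is at distance at least $7$ from $P$.

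In both cases, $Q$ can be served only from inside the gadget, and $P$ only from inside the gadget or from $c_i$ and $c_j$. Since $|Q|>L$, every gadget contains at least two centers. Since $|P|+|Q|>2L$, a gadget with exactly two centers needs a center at $c_i$ or $c_j$.

Let $m$ be the number of centers in the core. Then $m\le4$, and at most $4-m$ gadgets contain a third center. On the other hand, at least $\binom{6-m}{2}$ pairs $\{i,j\}$ have no center at $c_i$ or $c_j$. For $m=0,\dots,4$, these numbers are $15,10,6,3,1$, and each exceeds $4-m$. This is a contradiction.
\end{proof}

\section{Conclusion}

We have determined the integrality gap of the standard relaxation for uniform capacities, and shown that hard capacities lose nothing relative to soft ones. We have not determined the approximability of the two problems. The best known hardness factors are still $2$ and $3$, as in the uncapacitated case. By Theorem~\ref{thm:gap}, a better algorithm will need a stronger lower bound on the optimum. A natural candidate is to require that the neighborhood of every set $A$ of clients carries mass at least $\lceil|A|/L\rceil$. Both of our fractional solutions violate this inequality for $A=Q$.

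For non-uniform capacities, it remains open whether the gap for $k$-Center is $7$, $8$ or $9$~\cite{ABC15}. Our exchange step does not carry over directly, because it may hand mass from a vertex of large capacity to a bundle whose center has small capacity.

\appendix

\section{Remaining Proofs}

In this appendix, ``client'' means any vertex in the case of $k$-Center. We set $x_{u,w}=0$ for every pair that has no variable.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $(\beta^s)_{s\in S}$ be the transfer. For a client $u$ and a center $s\in S$, define
\[
x'_{u,s}=\sum_{w:\,y_w>0}\frac{\beta^s_w}{y_w}\,x_{u,w}.
\]
We have $\sum_s\beta^s_w=y_w$, and $x_{u,w}=0$ whenever $y_w=0$. Hence $\sum_s x'_{u,s}=1$. If $x'_{u,s}>0$, then some $w$ is within distance $1$ of $u$ and within distance $\Delta$ of $s$. For every set $A$ of clients,
\begin{equation}\label{eq:avg}
\sum_{u\in A}x'_{u,s}=\sum_{w:\,y_w>0}\beta^s_w\cdot\frac{\sum_{u\in A}x_{u,w}}{y_w}.
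\end{equation}
Since $\beta^s$ has total mass $1$, the right-hand side is a convex combination of the ratios in it. When $A$ is the set of all clients, each ratio is at most $L$. So $s$ receives at most $L$.

Form a network with a supply of $1$ at every client and an arc from each client to every center within distance $\Delta+1$. Add an arc of capacity $L$ from each center to a sink. The vector $x'$ is a feasible flow. All supplies and capacities are integers, so a feasible integral flow exists and can be found in polynomial time. It gives the required assignment.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
For every location $w$ and every group $j$, add to the relaxation the constraints
\[
\ell\,y_w\le\sum_u x_{u,w},\qquad
\ell_j\,y_w\le\sum_{u\in U_j}x_{u,w}\le L_j\,y_w .
\]
An optimal solution satisfies them. The algorithm of Section~\ref{sec:full}, trying every integer $\kappa$ up to the number of locations in each component, therefore still accepts $\tau=\OPT$. Lemmas~\ref{lem:main} and~\ref{lem:sup} apply unchanged. By~\eqref{eq:avg}, the fractional assignment $x'$ meets all the lower and upper bounds at every center.

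In the network above, insert a node $(s,j)$ for each center $s$ and each group $j$. Redirect the arcs from clients of $U_j$ to $s$ so that they end at $(s,j)$. Add an arc from $(s,j)$ to $s$ with lower bound $\ell_j$ and capacity $L_j$, and give the arc from $s$ to the sink the lower bound $\ell$. The vector $x'$ again defines a feasible flow. All bounds are integers, so an integral feasible flow exists and can be found in polynomial time.
\end{proof}

\end{document}
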